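\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{cleveref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem*{cor*}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\sm}{\smallsetminus}

\title{Almost no matroid has the weak half-plane property}
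\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the proportion of matroids on $n$ elements that are supports of stable polynomials tends to zero. In other words, almost no matroid is hyperbolic. More precisely, the logarithm of the number of such matroids is $o(2^n/n^{3/2})$, although this number is doubly exponential in $n$. We deduce that there are matroids, representable over $\C$, for which relaxing a random set of circuit-hyperplanes almost surely destroys the weak half-plane property. Finally, we show that for large $n$ at most $2^{2^{0.9999n}}$ matroids on $n$ elements have the half-plane property.
\end{abstract}
\maketitle

\section{Introduction}
A polynomial is \emph{stable} if it has no zero whose coordinates all lie in the open upper half-plane. Choe, Oxley, Sokal and Wagner \cite{COSW} proved that the support of a homogeneous multiaffine stable polynomial is the set of bases of a matroid, and they asked whether every matroid arises like this. The matroids that do are said to have the \emph{weak half-plane property}. They are exactly the \emph{hyperbolic matroids}, i.e., the matroids represented by vectors in the hyperbolicity cone of a hyperbolic polynomial \cite[\S3]{AB}.

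This class contains all matroids representable over $\C$ \cite{COSW}, and also the V\'amos \cite{WW}, non-Pappus and non-Desargues matroids \cite{AB}. The known obstructions concern special matroids, such as the Fano matroid \cite{Br}, the finite projective geometries \cite{BD}, and a relaxation of $P_8$ found by Kummer and Sawall \cite{KS}. Our main result decides what happens for a typical matroid.

\begin{thm*}
Let $w_n$ be the number of matroids on $\{1,\ldots,n\}$ with the weak half-plane property. Then
\begin{equation*}
\log w_n=o\bigl(2^n/n^{3/2}\bigr).
\end{equation*}
In particular, almost all matroids fail to have the weak half-plane property.
\end{thm*}

Here the second claim follows from the first because the logarithm of the number of all matroids has order $2^n/n^{3/2}$ \cite{Knuth,BPP}. For representable matroids the analogous statement is a theorem of Nelson \cite{Nelson}, who showed that for $n\geq12$ there are at most $2^{n^3/4}$ of them. Nothing similar is true in our situation, since a construction of Amini and Br\"and\'en \cite[Theorem~6.4]{AB} gives $\log w_n\geq2^{(1/2-o(1))n}$. That almost no matroid is hyperbolic would also follow from the conjecture of Mayhew, Newman, Welsh and Whittle \cite{MNWW} that each fixed sparse paving matroid is a minor of almost all matroids. But the minors obtained in the partial results \cite{PPminors,Critchlow,PPbases,Pol} all have the weak half-plane property. We are not aware of an earlier upper bound on $w_n$ that improves on the bound for all matroids.

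The proof rests on a configuration of three concurrent lines and a transversal, called a \emph{sail}. In \Cref{sec:sails} we show that every sail gives a polynomial relation among the coefficients of a stable polynomial, and that sails are abundant in every dense family of nonbases whose rank is about $n/2$. This lets us express the coefficients of almost all relevant nonbases by a small number of other coefficients. In \Cref{sec:whpp} we combine this with the encoding of matroids by Bansal, Pendavingh and van der Pol \cite{BPP} and, as in \cite{Nelson}, with a bound on zero patterns of polynomials.

Br\"and\'en and Gonz\'alez D'Le\'on \cite[Conjecture~4.2]{BD} conjectured that the weak half-plane property survives the relaxation of a circuit-hyperplane. This was disproved by an example on eight elements in \cite{KS}. Our theorem shows that failure can be the rule.

\begin{cor*}
There are matroids $M_n$ on $n$ elements, representable over $\C$, such that almost none of the matroids obtained from $M_n$ by relaxing a set of circuit-hyperplanes has the weak half-plane property.
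\end{cor*}

A matroid has the \emph{half-plane property} if the sum of the monomials of its bases is stable. Examples are the quaternionic unimodular matroids \cite{KS} and the V\'amos matroid. For this smaller class an independent analytic argument, given in \Cref{sec:hpp}, saves a constant factor in the second exponent.

\begin{thm*}
For large $n$, at most $2^{2^{0.9999n}}$ matroids on $\{1,\ldots,n\}$ have the half-plane property.
\end{thm*}

\section{Preliminaries}
Throughout, $E=\{1,\ldots,n\}$ and
\begin{equation*}
N=\binom{n}{\lfloor n/2\rfloor}=\Theta\bigl(2^n/\sqrt n\bigr).
\end{equation*}
A \emph{$k$-set} is a subset of $E$ with $k$ elements, so there are at most $N$ of them for each $k$. We abbreviate $X\cup\{y\}$ by $X+y$ and $X\sm\{x\}$ by $X-x$, and we put $x^B=\prod_{i\in B}x_i$. The $i$th unit vector is $\delta_i$, and $\log$ is the logarithm to base $2$. Asymptotic notation refers to $n\to\infty$ and is uniform in the matroid and its rank. For matroid terminology see \cite{Oxley}.

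\subsection{Stable polynomials}
A polynomial in $\R[t]$ is \emph{real-rooted} if it is zero or has only real zeros. We use the following standard facts, see \cite[\S2]{Wagner} and \cite[Theorem~6.1]{COSW}.

\begin{prop}\label{prop:stable}
Let $P\in\R[x_i\mid i\in E]$ be stable.
\begin{enumerate}[(a)]
\item Taking a partial derivative of $P$, or substituting a real number for a variable, gives a stable polynomial or zero.
\item For $v\in\R^E$ and $e\in\R_{\geq0}^E$ the polynomial $P(v+te)$ is real-rooted.
\item If $P$ is homogeneous, then its nonzero coefficients have the same sign.
\end{enumerate}
\end{prop}

\begin{Def}
Let $M$ be a matroid on $E$ with set of bases $\cB$. A \emph{realization} of $M$ is a stable polynomial $\sum_Ba_Bx^B$ with $a_B>0$ for $B\in\cB$ and $a_B=0$ otherwise. The matroid $M$ has the \emph{weak half-plane property} if it has a realization. It has the \emph{half-plane property} if $h_M=\sum_{B\in\cB}x^B$ is a realization.
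\end{Def}

Allowing complex coefficients would not give more matroids, again by \cite[Theorem~6.1]{COSW}.

\subsection{Nonbases and codes}
Two $r$-sets are \emph{neighbors} if they share exactly $r-1$ elements. A \emph{code} is a family of $r$-sets no two of which are neighbors. Every $(r-1)$-set lies in at most one member of a code, and every $(r+1)$-set contains at most one. In particular, a code has at most $N/r$ members.

A \emph{nonbasis} of a matroid of rank $r$ is a dependent $r$-set. If a nonbasis $X$ has rank at most $r-2$, then none of its neighbors is a basis. If it has rank $r-1$, then it contains a unique circuit $C(X)$ and is disjoint from a unique cocircuit $D(X)$, the complement of its closure. In this case we have for $x\in X$ and $y\notin X$:
\begin{equation}\label{eq:rect}
X-x+y\textrm{ is a basis}\quad\Longleftrightarrow\quad x\in C(X)\textrm{ and }y\in D(X).
\end{equation}

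For $0<r<n$ the codes are precisely the sets of nonbases of the sparse paving matroids of rank $r$, see \cite{BPP}. In such a matroid every nonbasis is a circuit-hyperplane, and relaxing it means removing it from the code.

\begin{ex}[\cite{Knuth,GS}]\label{ex:gs}
Let $r=\lfloor n/2\rfloor$. The $r$-sets $X$ with $\sum_{i\in X}i\equiv m\pmod n$ form a code, and for some $m$ this code has at least $N/n$ members. Its subsets give at least $2^{N/n}$ sparse paving matroids on $E$.
\end{ex}

\subsection{Counting tools}
For $1\leq k\leq m$, a set with $m$ elements has at most $(\mathrm em/k)^k$ subsets of size at most $k$. We also need the triangle removal lemma and a bound on zero patterns.

\begin{thm}[\cite{RS}]\label{thm:removal}
For every $\alpha>0$ there is $\gamma>0$ such that every graph on $m$ vertices with at least $\alpha m^2$ edge-disjoint triangles has at least $\gamma m^3$ triangles.
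\end{thm}

\begin{thm}[\cite{RBG}]\label{thm:patterns}
Let $f_1,\ldots,f_m$ be real polynomials of degree at most $k$ in $d$ variables. As $a$ ranges over $\R^d$, the set $\{i\mid f_i(a)=0\}$ takes at most $\binom{mk+d}{d}$ values.
\end{thm}

\section{Sails}\label{sec:sails}
In this section $M$ denotes a matroid of rank $r\geq3$ on $E$ with set of bases $\cB$.

\begin{Def}
A \emph{sail} is a tuple $\sigma=(T,s,j_1,k_1,j_2,k_2,j_3,k_3)$ consisting of an $(r-3)$-set $T$ and seven different elements of $E\sm T$.
\begin{enumerate}[(a)]
\item The \emph{ribs} of $\sigma$ are the sets $X_i=T+s+j_i+k_i$ for $i=1,2,3$. Its \emph{crossbar} is $X_0=T+j_1+j_2+j_3$.
\item We call $\sigma$ a sail \emph{in} a family $\cJ$ if $X_0,X_1,X_2,X_3\in\cJ$.
\item An $r$-set is \emph{attached} to $\sigma$ if it consists of $T$ and three of the seven elements, and for some $i$ it contains $k_i$ but not $j_i$.
\item We call $\sigma$ \emph{nondegenerate} in $M$ if its ribs are nonbases, while $T+s+k_1+k_3$ and $T+s+k_2+k_3$ are bases.
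\end{enumerate}
\end{Def}

Part (d) puts no condition on the crossbar. The name comes from the theory of linear triple systems \cite{FG}, which is the case $r=3$.

\subsection{The relation of a sail}
The first half of the next proof amounts to Br\"and\'en's relations for degenerate quadrangles \cite{Br}, on which the non-realizability proofs in \cite{BD,KS} are based. The second half goes one order further.

\begin{thm}\label{thm:relation}
Let $P=\sum_Ba_Bx^B$ be a realization of $M$ and let $\sigma$ be a nondegenerate sail. Write $[u\,v\,w]=a_{T+u+v+w}$ and
\begin{equation*}
\lambda_1=\frac{[s\,j_1\,k_3]}{[s\,k_1\,k_3]},\qquad
\lambda_2=\frac{[s\,j_2\,k_3]}{[s\,k_2\,k_3]},\qquad
\lambda_3=\frac{[s\,j_3\,k_1]}{[s\,k_3\,k_1]}.
\end{equation*}
For $K\subseteq\{1,2,3\}$ let $B_K=T\cup\{k_i\mid i\in K\}\cup\{j_i\mid i\notin K\}$. Then
\begin{equation}\label{eq:sail}
\sum_{K\subseteq\{1,2,3\}}(-1)^{|K|}\,a_{B_K}\prod_{i\in K}\lambda_i=0.
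\end{equation}
\end{thm}

\begin{proof}
Differentiate $P$ with respect to all variables in $T$, and set to zero all variables other than those of the seven elements. The result is a stable cubic $x_sQ+G$, where $Q$ and $G$ are forms on the space $\R^6$ with coordinates $j_1,k_1,j_2,k_2,j_3,k_3$. The quadratic form $Q$ is nonzero and stable. Let $\beta$ be the symmetric bilinear form with $\beta(v,v)=2Q(v)$. Thus $\beta(\delta_u,\delta_u)=0$ and $\beta(\delta_u,\delta_v)=[s\,u\,v]$ for $u\neq v$.

Let $e\in\R^6$ be the all-ones vector. Then $Q(e)>0$. If $\beta(v,e)=0$, then $Q(v+te)=Q(v)+t^2Q(e)$ is real-rooted, so $Q(v)\leq0$. Hence $\beta$ has exactly one positive eigenvalue.

We claim that $w_i=\delta_{j_i}-\lambda_i\delta_{k_i}$ lies in the kernel of $\beta$. Let $l=k_3$ if $i\in\{1,2\}$ and $l=k_1$ if $i=3$. On the plane $H$ spanned by $\delta_{k_i}$ and $\delta_l$ the form $\beta$ has signature $(1,1)$. Therefore $\R^6=H\oplus H^\perp$, and $\beta$ is negative semidefinite on $H^\perp$. From $[s\,j_i\,k_i]=0$ we get $\beta(w_i,\delta_{k_i})=0$ and $\beta(w_i,w_i)=0$, and the choice of $\lambda_i$ gives $\beta(w_i,\delta_l)=0$. So $w_i$ is an isotropic vector of the semidefinite space $H^\perp$. It is thus orthogonal to $H^\perp$ as well, which proves the claim.

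Next we show that $G(w)=0$ for every $w$ in the kernel of $\beta$. We have $Q(w+te)=t^2Q(e)$. Hence for every $u\in\R$ the polynomial
\begin{equation*}
uQ(e)t^2+G(w+te)=c_0+c_1t+c_2t^2+c_3t^3
\end{equation*}
is real-rooted. Suppose that $c_0=G(w)\neq0$. Then this polynomial equals $c_0\prod_i(1+\alpha_it)$ with real $\alpha_i$, so that $c_1^2-2c_0c_2=c_0^2\sum_i\alpha_i^2\geq0$. This cannot hold for all $u$, because $c_0$ and $c_1$ do not depend on $u$ while $c_2$ takes every real value.

We conclude that $G(t_1w_1+t_2w_2+t_3w_3)$ is the zero polynomial. Its coefficient of $t_1t_2t_3$ is the left-hand side of \eqref{eq:sail}.
\end{proof}

\begin{cor}\label{cor:poly}
For every sail $\sigma$ there is a polynomial $f_\sigma$ of degree at most four, in variables indexed by the sets attached to $\sigma$, with the following property. If $\sum_Ba_Bx^B$ is a realization of a matroid in which $\sigma$ is nondegenerate, then the crossbar of $\sigma$ is a nonbasis if and only if $f_\sigma(a)=0$.
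\end{cor}

\begin{proof}
The set $B_\emptyset$ is the crossbar. The other sets $B_K$, and the sets occurring in $\lambda_1,\lambda_2,\lambda_3$, are attached to $\sigma$. Multiply \eqref{eq:sail} by the three denominators and let $f_\sigma$ be the sum of the terms with $K\neq\emptyset$.
\end{proof}

\begin{ex}
In the Fano matroid $F_7$, take the three lines through a point as ribs and another line as crossbar. The remaining three lines are the $B_K$ with $|K|=2$. Then \eqref{eq:sail} says that a sum of four positive numbers is zero. This recovers Br\"and\'en's theorem that $F_7$ has no realization. For the polynomial $h_{F_7}+\mu x^{X_0}$ with $\mu>0$, the relation reads $\mu=4$, in accordance with \cite[Example~11.5]{COSW}.
\end{ex}

\subsection{Sails in dense codes}
From now on we assume that $n$ is large and that
\begin{equation}\label{eq:balanced}
|r-n/2|\leq n^{3/4}.
\end{equation}
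In particular $r\geq0.49n$, and every code has at most $3N/n$ members.

Codes of $3$-sets can have quadratically many members and contain no sail \cite{FG}. Under \eqref{eq:balanced} the situation is different. The removal lemma was used earlier by van der Pol \cite{Pol} to find $M(K_4)$ or the whirl $\mathcal W^3$ as a minor, by applying it in contractions of rank three. We apply it to another auxiliary graph, whose size is linear in both the rank and the corank.

\begin{lem}\label{lem:many}
For every $\eps>0$ there is $\eta>0$ such that, for large $n$, there are at least $\eta Nn^3$ sails in every code $\cJ$ with $|\cJ|\geq\eps N/n$.
\end{lem}

\begin{proof}
For an $(r-2)$-set $S$ let $d(S)$ be the number of members of $\cJ$ containing $S$. These members are pairwise disjoint outside of $S$. We have $\sum_Sd(S)=|\cJ|\binom r2\geq\eps Nn/10$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:pairs}
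\sum_Sd(S)(d(S)-1)\geq2\alpha Nn^2,\qquad\textrm{where }\alpha=\eps^2/400.
\end{equation}

A \emph{window} is a pair $(Y,k)$ with $k\in Y\in\cJ$. It is determined by the $(r-1)$-set $Z=Y-k$, so there are at most $N$ windows. For each window let
\begin{equation*}
\cT=\{(t,u,v)\mid t\in Z,\ u,v\in E\sm Y,\ u\neq v,\ Z-t+u+v\in\cJ\}.
\end{equation*}
Since $\cJ$ is a code, any two entries of a triple in $\cT$ determine the third. In particular $|\cT|\leq n^2$. Each ordered pair $(S+t+k,\,S+u+v)$ counted in \eqref{eq:pairs} yields a window together with a triple, and the pair can be recovered from these. So the numbers $|\cT|$ add up to at least $2\alpha Nn^2$. It follows that at least $\alpha N$ windows satisfy $|\cT|\geq\alpha n^2$.

Fix such a window. Consider the tripartite graph whose parts are $Z$ and two copies of $E\sm Y$, and which is the union of the triangles given by the triples in $\cT$. These triangles are edge-disjoint, and the graph has at most $2n$ vertices. By \Cref{thm:removal} it has at least $\gamma n^3$ triangles, where $\gamma>0$ depends only on $\eps$. At least $\gamma n^3/2$ of them are not in $\cT$.

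Let $(t,u,v)$ be such a triangle. Its edges come from triples $(t,u,k_1)$, $(t,k_2,v)$ and $(s,u,v)$ in $\cT$. We have $u\neq v$, and $(t,u,v)\notin\cT$ implies $s\neq t$ and $k_2\neq u$. With $S=Z-t$, the sets
\begin{equation*}
S+u+k_1,\qquad S+v+k_2,\qquad S+t+k=Y
\end{equation*}
are therefore three different members of $\cJ$, so they are pairwise disjoint outside of $S$. Moreover $s\in S$ and $S-s+u+v+t=Z-s+u+v\in\cJ$. Thus $(S-s,s,u,k_1,v,k_2,t,k)$ is a sail in $\cJ$. This sail determines the window and the triangle, so we may take $\eta=\alpha\gamma/2$.
\end{proof}

\begin{Def}
A subset of $E$ is \emph{small} if it has at most $n/2-n^{3/4}$ elements. A nonbasis $X$ is \emph{full} if it has rank $r-1$ and neither $C(X)$ nor $D(X)$ is small.
\end{Def}

By Hoeffding's inequality there are at most $2^n\exp(-2\sqrt n)$ small sets.

\begin{lem}\label{lem:degenerate}
If $\cJ$ is a code of full nonbases of $M$, then all but $O(Nn^{11/4})$ of the sails in $\cJ$ are nondegenerate.
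\end{lem}

\begin{proof}
Let $i\in\{1,2\}$. A sail in $\cJ$ is determined by $(X_3,s,j_3,k_3,k_i)$. Indeed, these data give $T$. Then $j_i$, $j_{3-i}$ and $k_{3-i}$ are found one after the other from the unique members of $\cJ$ containing $T+s+k_i$, $T+j_i+j_3$ and $T+s+j_{3-i}$.

If $T+s+k_i+k_3=X_3-j_3+k_i$ is not a basis, then $j_3\notin C(X_3)$ or $k_i\notin D(X_3)$ by \eqref{eq:rect}. As $X_3$ is full, both $X_3\sm C(X_3)$ and $(E\sm X_3)\sm D(X_3)$ have at most $2n^{3/4}$ elements. Hence at most $8n^{3/4}\cdot n^3\cdot|\cJ|$ sails in $\cJ$ are degenerate.
\end{proof}

\subsection{Forcing many nonbases by few coefficients}

\begin{Def}
Let $\cR$ be a family of $r$-sets. An $r$-set is \emph{forced} by $\cR$ if it is the crossbar of a sail that is nondegenerate in $M$ and whose ribs and attached sets all belong to $\cR$.
\end{Def}

Whether a sail has these properties depends only on $\cR$ and $\cR\cap\cB$. A forced set remains forced when $\cR$ is enlarged. The point of the next proposition is that $\cR$ is much smaller than the family of sets it forces.

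\begin{prop}\label{prop:force}
For every $\eps>0$ there is $c>0$ such that the following holds for large $n$. If $\cJ$ is a code of full nonbases of $M$ with $|\cJ|\geq\eps N/n$, then some family $\cR$ with $|\cR|\leq12Nn^{-9/8}$ forces at least $cN/n$ members of $\cJ$.
\end{prop}

\begin{proof}
Given a partition $E=W_0\cup W_1\cup W_2\cup W_3$, call a nondegenerate sail in $\cJ$ \emph{good} if $s\in W_0$ and $j_i,k_i\in W_i$ for $i=1,2,3$. For a uniformly random partition this happens with probability $4^{-7}$. By \Cref{lem:many} and \Cref{lem:degenerate} we can therefore fix a partition with at least $\theta Nn^3$ good sails, where $\theta>0$ depends only on $\eps$.

Since $\cJ$ is a code, a sail in $\cJ$ with a given crossbar is determined by $j_1,j_2,j_3$ together with any one of $s,k_1,k_2,k_3$. In particular, there are at most $n^4$ such sails. Call $X\in\cJ$ \emph{popular} if it is the crossbar of at least $\theta n^4/6$ good sails. The other members of $\cJ$ account for at most $\theta Nn^3/2$ good sails. So at least $\theta N/(2n)$ members are popular.

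A \emph{key} is a pair $(i,U)$ with $i\in\{1,2,3\}$ and $U\subseteq W_i$. Select each member of $\cJ$ with probability $p=n^{-1/8}$ and each key with probability $q=n^{-9/8}$, all independently. Let $\cR$ consist of the selected members of $\cJ$ and of all $r$-sets $B$ such that $(i,B\cap W_i)$ is selected for some $i$. The expected size of $\cR$ is at most $p|\cJ|+3qN\leq6Nn^{-9/8}$.

To a good sail with crossbar $X$ we assign the three keys
\begin{equation*}
\bigl(i,\,(X\cap W_i)-j_i+k_i\bigr),\qquad i=1,2,3.
\end{equation*}
We call the sail \emph{active} if its three ribs and its three keys are selected. If an attached set contains $k_i$ but not $j_i$, then its intersection with $W_i$ is $(X\cap W_i)-j_i+k_i$. Thus the crossbar of an active sail is forced by $\cR$.

Fix a popular $X$. Let $L\geq\theta n^4/6$ be the number of good sails with crossbar $X$, and let $\xi$ be the number of active ones among them. The expectation of $\xi$ is $\mu=L(pq)^3$. Two of these sails $\sigma,\sigma'$ are active independently unless they share a rib or a key. If they share exactly $b$ keys, then both are active with probability at most $(pq)^6p^{-3}q^{-b}$. We fix $\sigma$ and count the possibilities for $\sigma'$.
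\begin{enumerate}[(i)]
\item The $i$th keys agree if and only if $(j_i,k_i)=(j_i',k_i')$. So for $b=1,2,3$ there are at most $3n^2$, $3n$ and $1$ sails $\sigma'$, respectively.
\item Suppose that the rib $X_i$ of $\sigma$ is also a rib of $\sigma'$. Comparing $X\sm X_i$ and $X_i\sm X$ with the partition shows that $s'=s$ and $j'_l=j_l$ for $l\neq i$. So at most $3n$ sails $\sigma'$ share a rib with $\sigma$.
\end{enumerate}
This gives
\begin{equation*}
\frac{\operatorname{Var}\xi}{\mu^2}\leq\frac{3n+3n^2q^{-1}+3nq^{-2}+q^{-3}}{Lp^3}=O\bigl(n^{27/8+3/8-4}\bigr)=O\bigl(n^{-1/4}\bigr).
\end{equation*}
By Chebyshev's inequality, each popular $X$ is forced with probability $1-o(1)$. By Markov's inequality, at least half of the popular sets are forced with probability $1-o(1)$, and $|\cR|\leq12Nn^{-9/8}$ holds with probability at least $1/2$. Some outcome has both properties, and we can take $c=\theta/4$.
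\end{proof}

\section{Weak half-plane property}\label{sec:whpp}
We first sort matroids into few classes, in each of which only $O(N/n)$ sets are undecided. The following lemma is a variant of the encoding in \cite{BPP}, which builds on a procedure of Kleitman and Winston \cite{KW}. Related refinements appear in \cite{PPsparse,PPbases}. We include a proof because we need this particular form.

\begin{lem}\label{lem:classes}
Let $n$ be large and let $r$ satisfy \eqref{eq:balanced}. The matroids of rank $r$ on $E$ with fewer than $n/4$ loops can be partitioned into $2^{o(N/n)}$ classes with the following property. For each class there is a family $\cA$ of at most $3N/n$ $r$-sets such that for all $M,M'$ in the class:
\begin{enumerate}[(a)]
\item If a nonbasis $X$ of $M$ is a basis of $M'$, then $X\in\cA$ and $X$ is full in $M$.
\item If $X\in\cA$ is a full nonbasis of both $M$ and $M'$, then the same neighbors of $X$ are bases in $M$ and in $M'$.
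\end{enumerate}
\end{lem}

\begin{proof}
Let $\cA$ be any family of $r$-sets with $|\cA|\geq3N/n$, and let $t_Z$ be the number of its members containing the $(r-1)$-set $Z$. Then $\sum_Zt_Z=r|\cA|$. On average, the number of neighbors in $\cA$ of a member of $\cA$ is
\begin{equation}\label{eq:degree}
\frac1{|\cA|}\sum_Zt_Z(t_Z-1)\geq r\Bigl(\frac{r|\cA|}N-1\Bigr)\geq\frac{n^2|\cA|}{15N}\geq\frac n5.
\end{equation}

Given $M$, let $\cA$ initially consist of all $r$-sets. As long as some member of $\cA$ has more than $\sqrt n$ neighbors in $\cA$, take the lexicographically first member $X$ with the largest number of neighbors in $\cA$. If $X$ is a basis, delete $X$ from $\cA$. Otherwise \emph{mark} $X$, and delete $X$ and all its neighbors from $\cA$.

By \eqref{eq:degree} the final family has fewer than $3N/n$ members. While $|\cA|\geq3N/n$, each marking multiplies $|\cA|$ by at most $1-n^2/(15N)$. So at most $15Nn^{-2}\ln n+1$ sets are marked during this phase. Afterwards each marking deletes more than $\sqrt n$ sets. In total, at most $k=4Nn^{-3/2}$ sets are marked.

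We put two matroids into the same class if they agree in the following six families of subsets of $E$:
\begin{itemize}
\item the marked sets of rank $r-1$, and the other marked sets;
\item the sets $C(X)$, and the sets $D(X)$, for the marked sets $X$ of rank $r-1$;
\item the small circuits, and the small cocircuits.
\end{itemize}
Each family has at most $k$ members. Hence there are at most $(\mathrm e2^n/k)^{6k}=2^{O(k\log n)}=2^{o(N/n)}$ classes.

The marked sets determine the run of the procedure, and thus the final family $\cA$. For a marked $X$ of rank $r-1$, the set $C(X)$ is the only member of the third family contained in $X$, and $D(X)$ is the only member of the fourth family disjoint from $X$. By \eqref{eq:rect}, all matroids in a class therefore have the same bases outside of $\cA$.

For (a), let $X\in\cA$ be a nonbasis of $M$ that is not full. If $X$ has rank $r-1$, then it contains a small circuit or avoids a small cocircuit, so it is a nonbasis of $M'$. Otherwise no neighbor of $X$ is a basis of $M$. Then at most $\sqrt n$ neighbors of $X$ are bases of $M'$. But every basis of $M'$ has at least $n-r-n/4>\sqrt n$ neighbors that are bases, one for each non-loop outside of it. So $X$ is a nonbasis of $M'$.

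For (b), let $X\in\cA$ be a full nonbasis and $x\in X$. Since $|D(X)|>\sqrt n$, we have $x\in C(X)$ if and only if some $X-x+y$ is a basis outside of $\cA$. Hence $C(X)$ is the same in $M$ and $M'$. The same argument applies to $D(X)$, and the claim follows from \eqref{eq:rect}.
\end{proof}

\begin{thm}\label{thm:main}
The number $w_n$ of matroids on $E$ with the weak half-plane property satisfies $\log w_n=o(N/n)$.
\end{thm}

\begin{proof}
If $r$ violates \eqref{eq:balanced}, then there are at most $2^n\exp(-2\sqrt n)$ $r$-sets, and hence $2^{o(N/n)}$ matroids of rank $r$. The number of matroids with at least $n/4$ loops is at most $2^n\cdot2^{2^{3n/4}}=2^{o(N/n)}$. It thus suffices to count the matroids with the weak half-plane property in one class from \Cref{lem:classes}.

Let $0<\eps<1$ and let $c$ be given by \Cref{prop:force}. Consider a matroid $M$ in the class that has a realization. Let $\cB$ be its set of bases and $\cI$ the set of its full nonbases in $\cA$. Start with $\cR=\emptyset$. As long as the members of $\cI$ not forced by $\cR$ contain a code of size at least $\eps N/n$, apply \Cref{prop:force} to this code and add the resulting family to $\cR$. Since $|\cI|\leq3N/n$, this stops after at most $3/c$ steps. In the end we have
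\begin{equation*}
|\cR|\leq d:=\lceil36c^{-1}Nn^{-9/8}\rceil.
\end{equation*}
Let $\cK$ be an inclusion-maximal code among the members of $\cI$ not forced by $\cR$. Then $|\cK|<\eps N/n$. We record
\begin{enumerate}[(i)]
\item the families $\cR$ and $\cR\cap\cB$,
\item which of the $r$-sets forced by $\cR$ are nonbases, and
\item the family $\cK$.
\end{enumerate}

These data determine $M$ within its class. Indeed, let $M'$ be a matroid in the class with the same data, and suppose that a nonbasis $X$ of $M$ is a basis of $M'$. By \Cref{lem:classes}(a) we have $X\in\cI$. By (i) the forced sets of $M$ and $M'$ agree, so by (ii) the set $X$ is not forced. By (iii) it is not in $\cK$. Maximality of $\cK$ now shows that $X$ is a neighbor of a member of $\cK$, which contradicts \Cref{lem:classes}(b). By symmetry, $M=M'$.

It remains to count the possible data. There are at most $(\mathrm eN/d)^d\,2^d=2^{O(d\log n)}$ choices for (i). Fix one of them. It determines the forced sets, and for each forced set we fix a sail $\sigma$ witnessing this, independently of $M$. The polynomials $f_\sigma$ from \Cref{cor:poly} are at most $N$ polynomials of degree at most four in variables indexed by $\cR$. The data in (ii) are their zero pattern at the coefficients of a realization of $M$. By \Cref{thm:patterns} there are at most $\binom{4N+d}{d}=2^{O(d\log n)}$ choices for (ii). Finally, as $\cK\subseteq\cA$, there are at most $(3\mathrm e/\eps)^{\eps N/n}$ choices for (iii).

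For fixed $\eps$ we have $d\log n=o(N/n)$. Summing over all classes and ranks, we obtain
\begin{equation*}
\log w_n\leq\bigl(\eps\log(3\mathrm e/\eps)+o(1)\bigr)\frac Nn.
\end{equation*}
The claim follows because $\eps$ can be chosen arbitrarily small.
\end{proof}

\begin{cor}\label{cor:almostall}
The proportion of matroids on $E$ that have the weak half-plane property is at most $2^{-(1-o(1))N/n}$. The same bound holds among sparse paving matroids, and in both cases also for isomorphism classes.
\end{cor}

\begin{proof}
Combine \Cref{thm:main} with \Cref{ex:gs} and $n!=2^{o(N/n)}$.
\end{proof}

The matroids in \Cref{ex:gs} all arise from one matroid by relaxations. This matroid is representable, which yields the corollary from the introduction.

\begin{cor}\label{cor:relax}
For large $n$ there is a matroid $M_n$ on $E$, representable over $\C$, with the following property. If a uniformly random set of circuit-hyperplanes of $M_n$ is relaxed, then the result has the weak half-plane property with probability at most $2^{-(1-o(1))N/n}$.
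\end{cor}

\begin{proof}
Let $r$ and $m$ be as in \Cref{ex:gs} and let $\zeta\in\C$ be a primitive $n$th root of unity. Let $M_n$ be represented by the $r\times n$ matrix whose $i$th column has the entries
\begin{equation*}
1+(-1)^r\zeta^{ir-m},\quad\zeta^i,\quad\zeta^{2i},\quad\ldots,\quad\zeta^{(r-1)i}.
\end{equation*}
By linearity in the first row, the minor with columns $X$ equals the Vandermonde determinant of $(\zeta^i)_{i\in X}$ times $1-\zeta^{\sum_{i\in X}i-m}$. So the nonbases of $M_n$ form the code from \Cref{ex:gs}. Relaxing sets of them produces at least $2^{N/n}$ different matroids, and \Cref{thm:main} applies.
\end{proof}

\begin{rem}
The matroid $M_n$ has the weak half-plane property by \cite[Theorem~8.1]{COSW}. Hence dense codes of nonbases, and by \Cref{lem:many} sails, do occur in matroids with this property. What \Cref{thm:main} exploits is that the members of a dense code cannot be relaxed independently of each other.
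\end{rem}

\section{Half-plane property}\label{sec:hpp}
In this section there is no restriction on the rank. The idea is that a single coefficient of $h_M$ can be switched between $0$ and $1$ without losing stability only if few bases lie nearby. This comes from the following inequality. The harmonic function in its proof is familiar from the spectral theory of Hill's operator \cite{MO}.

\begin{lem}\label{lem:growth}
Let $d>0$ and let $F=\sum_{j\geq1}b_jt^j$ be a polynomial with $0\leq b_j\leq d^{2j}/(j!)^2$ for all $j$. If $F$ and $1+F$ are real-rooted, then
\begin{equation*}
1+F(\tau^2)\leq\exp(1.95\,d\tau)\qquad\textrm{for all }\tau\geq1/d.
\end{equation*}
\end{lem}

\begin{proof}
We may assume $F\neq0$. At a point $z$ of the upper half-plane, both logarithmic derivatives $F'/F$ and $F'/(1+F)$ have negative imaginary part. This excludes $F(z)\in(-1,0)$, since then $F(z)$ and $1+F(z)$ would be real numbers of opposite sign. Hence $F$ takes values in $[-1,0]$ only on the real line, and there only on $(-\infty,0]$. It follows that $G(w)=1+2F(w^2)$ maps the open right half-plane into $\C\sm[-1,1]$.

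On $\C\sm[-1,1]$ we have the positive harmonic function $g(z)=\ln|z+\sqrt{z^2-1}|$, where the root is chosen such that $|z+\sqrt{z^2-1}|>1$. So $H=g\circ G$ is positive and harmonic on the right half-plane. Its Poisson representation shows that for real $w>0$,
\begin{equation*}
H(w)=\alpha w+\int_\R\frac{w}{w^2+y^2}\,d\nu(y)
\end{equation*}
with $\alpha\geq0$ and a nonnegative measure $\nu$. Therefore $H(w)/w$ is nonincreasing for $w>0$. For such $w$ we also have $\cosh H(w)=G(w)$. Now
\begin{equation*}
G(1/d)\leq1+2\sum_{j\geq1}\frac1{(j!)^2}<3.56<\cosh(1.95).
\end{equation*}
Thus $H(\tau)\leq1.95\,d\tau$ for $\tau\geq1/d$, and $1+F(\tau^2)\leq G(\tau)\leq\exp H(\tau)$.
\end{proof}

Let $M$ be a matroid of rank $r$ on $E$ with set of bases $\cB$. For an $r$-set $X$ and $D\subseteq E$ we define
\begin{equation*}
F_{X,D}(t)=\sum_{\substack{B\in\cB,\ B\neq X\\B\sd X\subseteq D}}t^{|B\sd X|/2}.
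\end{equation*}
From now on let $\tau=1/40$.

\begin{Def}
A basis $X$ of $M$ is \emph{$D$-poor} if $|D|<80$ or
\begin{equation*}
1+F_{X,D}(\tau^2)\leq\exp(0.975\,\tau|D|).
\end{equation*}
\end{Def}

\begin{lem}\label{lem:flip}
Let $M$ and $M'$ be matroids of rank $r$ on $E$ with the half-plane property, and let $D\subseteq E$. Suppose that $X$ is a basis of $M$ but not of $M'$, and that $M$ and $M'$ have the same bases $B\neq X$ with $B\sd X\subseteq D$. Then $X$ is $D$-poor in $M$.
\end{lem}

\begin{proof}
We may assume $|D|\geq80$. The polynomial $F=F_{X,D}$ is the same for $M$ and $M'$. Differentiate $h_M$ with respect to all variables in $X\sm D$. Then substitute $1$ for the variables in $X\cap D$, $t$ for those in $D\sm X$, and $0$ for all others. The result is $1+F$, and the same operations turn $h_{M'}$ into $F$. Both are real-rooted by \Cref{prop:stable}. The coefficient of $t^j$ in $F$ is at most
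\begin{equation*}
\binom{|D\cap X|}j\binom{|D\sm X|}j\leq\frac{(|D|/2)^{2j}}{(j!)^2}.
\end{equation*}
So \Cref{lem:growth} applies with $d=|D|/2$.
\end{proof}

\begin{lem}\label{lem:poor}
For every matroid $M$ on $E$ there is $U\subseteq E$ such that at most $2^{0.9998n+1}$ bases $X$ are $(X\sd U)$-poor.
\end{lem}

\begin{proof}
Fix $D\subseteq E$ with $|D|\geq80$ and let $\cX$ be the set of $D$-poor bases. Let $K$ be the matrix indexed by the subsets of $E$ with $K(X,B)=\tau^{|X\sd B|}$ if $X\sd B\subseteq D$ and $K(X,B)=0$ otherwise. It is a tensor product of identity matrices and of $|D|$ copies of $\left(\begin{smallmatrix}1&\tau\\\tau&1\end{smallmatrix}\right)$. So it is positive semidefinite, and the all-ones vector is an eigenvector with eigenvalue $(1+\tau)^{|D|}$. Consequently
\begin{align*}
(1+\tau)^{|D|}\,\frac{|\cX|^2}{2^n}&\leq\sum_{X,B\in\cX}K(X,B)\\
&\leq\sum_{X\in\cX}\bigl(1+F_{X,D}(\tau^2)\bigr)\leq|\cX|\exp(0.975\,\tau|D|).
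\end{align*}
We have $\ln(1+\tau)-0.975\tau\geq0.025\tau-\tau^2/2>\kappa:=0.0003$, which gives $|\cX|\leq2^n\exp(-\kappa|D|)$. Since $\exp(80\kappa)<2$, it follows for every $D\subseteq E$ that at most $2^{n+1}\exp(-\kappa|D|)$ bases are $D$-poor.

Now choose $U\subseteq E$ uniformly at random. For each $X$ the set $X\sd U$ is uniformly distributed as well. The expected number of bases $X$ that are $(X\sd U)$-poor thus equals the expected number of $D$-poor bases for a uniformly random $D$. This is at most
\begin{equation*}
2^{n+1}\Bigl(\frac{1+\exp(-\kappa)}2\Bigr)^n\leq2^{n+1}\exp\Bigl(-\frac{\kappa n}2+\frac{\kappa^2n}8\Bigr)\leq2^{0.9998n+1}.\qedhere
\end{equation*}
\end{proof}

\begin{thm}\label{thm:hpp}
For large $n$, at most $2^{2^{0.9999n}}$ matroids on $E$ have the half-plane property.
\end{thm}

\begin{proof}
To each such matroid $M$ we assign its rank $r$, a set $U$ as in \Cref{lem:poor}, and the family $\cP$ of all bases $X$ that are $(X\sd U)$-poor. We claim that $(r,U,\cP)$ determines $M$.

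Suppose that $M\neq M'$ have the same triple. Among the sets that are bases of exactly one of them, choose $X$ such that $D=X\sd U$ has minimal size. Say that $X$ is a basis of $M$. If $B\neq X$ and $B\sd X\subseteq D$, then $B\sd U=D\sm(B\sd X)$ is smaller than $D$, so $M$ and $M'$ agree on $B$. By \Cref{lem:flip} we get $X\in\cP$. But $\cP$ consists of bases of $M'$, a contradiction.

The number of triples is at most $(n+1)\cdot2^n\cdot(2^n+1)^{2^{0.9998n+1}}$, which is below $2^{2^{0.9999n}}$ for large $n$.
\end{proof}

\begin{rem}
We have not determined the order of growth of either class. Amini and Br\"and\'en \cite[Theorem~6.4]{AB} associate to each uniform hypergraph on $\lfloor n/2\rfloor$ vertices its own matroid with the weak half-plane property. Together with \Cref{thm:main} this gives
\begin{equation*}
\tfrac12n-\tfrac12\log n-O(1)\leq\log\log w_n\leq n-\tfrac32\log n-\omega(1).
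\end{equation*}
We do not know whether $\log\log w_n\leq(1-c)n$ for some $c>0$. For the half-plane property, their construction for graphs \cite[Theorem~6.5]{AB} gives $2^{\Omega(n^2)}$ matroids. We made no attempt to optimize the constant in \Cref{thm:hpp}, and it is conceivable that this class has only $2^{n^{O(1)}}$ members, like the class of representable matroids.
\end{rem}

\end{document}
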